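# The local Jacobian in every dimension: Contou-Carrère duality and geometric class field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n$-dimensional Contou-Carrère symbol induces a perfect duality, in all degrees and over every ring. The dual objects are explicit ind-flat group ind-schemes $\mathcal K_q$, universal for homomorphisms from Milnor $K$-groups of iterated Laurent series to algebraic groups. The group $\mathcal K_n$ is a local Jacobian in dimension $n$. We prove its Albanese property over Noetherian rings, with a boundedness condition that is automatic over torsion-free rings and necessary in characteristic $p$. We then prove geometric class field theory for $k((t_1))\cdots((t_n))$, for every perfect field $k$ and all finite commutative group schemes.

## 1. Introduction

All rings, group functors and group schemes are commutative. Fix $n\ge1$ and put
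$$\mathcal L(A)=A((t_1))\cdots((t_n)),\qquad M_q(A)=K^M_q(\mathcal L(A)),\qquad U=M_1=L^n\mathbb G_m .$$
Here $K_q^M$ is the $q$-th tensor power of the unit group modulo Steinberg relations in adjacent positions, and $M_0=\underline{\mathbb Z}$. We write $\operatorname{Hom}_R$ for homomorphisms of group functors on $R$-algebras. The Cartier dual of $X$ is $X^\vee(R)=\operatorname{Hom}_R(X,\mathbb G_m)$.

### Previous results

For $n=1$, three theorems make $U$ the Jacobian of the punctured disc.

1. The Contou-Carrère symbol identifies $U$ with $U^\vee$ [CC].
2. Homomorphisms from $U$ to a smooth group $G$ correspond to points of $G(R((t)))$ [CC, CH].
3. Isogenies onto $U$ classify abelian extensions of $k((t))$ [Se; DG, Appendix; CH].

Osipov and Zhu [OZ] constructed the symbol $\mathrm{CC}\colon M_{n+1}\to\mathbb G_m$ for $n=2$ and proved its reciprocity laws. Gorchinskiy and Osipov [GO1] developed the local theory for all $n$. Braunling, Groechenig and Wolfson [BGW] proved reciprocity for all $n$.

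The strongest universal property known for $n\ge2$ concerns the top degree. Over a torsion-free ring, every character of $M_{n+1}$ is a power of $\mathrm{CC}$ [GO1], and there is a corresponding statement for flat group schemes [GO2]. Levashev [Le] characterizes the symbol by coordinate invariance.

Higher local class field theory is due to Parshin and Kato for finite $k$ [Pa, Ka], and Fesenko [Fe] treats $p$-extensions for perfect $k$. These theories concern groups of points. Suzuki [Su] discusses a two-dimensional geometric analogue on perfect algebras. To our knowledge, the three theorems above have not previously been extended to arbitrary $n$.

### New results

**Theorem A (duality).** *There are explicit ind-affine, ind-flat group ind-schemes $\mathcal K_q$ over $\mathbb Z$, and homomorphisms $\gamma_q\colon M_q\to\mathcal K_q$, with the following properties.*

1. *For every ring $R$ and every separated $R$-group scheme $G$ locally of finite type, $\gamma_q$ induces*
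$$\operatorname{Hom}_R(\mathcal K_q,G)\cong\operatorname{Hom}_R(M_q,G).$$
2. *For $q+r=n+1$, the pairing $(\xi,\eta)\mapsto \mathrm{CC}(\xi\eta)$ induces a perfect pairing $\mathcal K_q\times\mathcal K_r\to\mathbb G_m$. Thus $\mathcal K_q\cong\mathcal K_r^\vee\cong M_r^\vee$.*

*Moreover $\mathcal K_{n+1}=\mathbb G_m$, $\gamma_{n+1}=\mathrm{CC}$, and $\mathcal K_q=0$ for $q>n+1$.*

In particular $\mathcal K_q=M_q^{\vee\vee}$ is independent of coordinates. The case $q=n+1$ removes the torsion-freeness and flatness hypotheses from the universal property of [GO1, GO2].

Define the **local Jacobian** by $\mathcal J=\mathcal K_n=(L^n\mathbb G_m)^\vee$. It has the form
$$\mathcal J\cong\underline{\mathbb Z}\times\mathbb G_m^n\times{\prod_{l>0}}'\,\mathbb W\times{\prod_{l<0}}'\,\widehat{\mathbb W}.$$
Here $l$ runs over the primitive vectors of $\mathbb Z^n$, and $\mathbb W$, $\widehat{\mathbb W}$ are the big Witt group and its Cartier dual. The restricted products are defined in §2.

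For $\phi\colon\mathcal J\to G$, let $\phi_l[a]$ be the value of $\phi$ on the Teichmüller element $[a]$ of the $l$-th factor. For affine $G$, call $\phi$ **bounded** if, for each $h\in\mathcal O(G)$, the polynomials $h(\phi_l[a])\in R[a]$ with $l>0$ have bounded degree.

**Theorem B (Albanese property).** *Let $R$ be Noetherian and $G$ any affine $R$-group scheme. There is a natural injection*
$$G(\mathcal L(R))\hookrightarrow\operatorname{Hom}_R(\mathcal J,G),$$
*given by $\mathrm{CC}$ when $G=\mathbb G_m$. Its image consists of the bounded homomorphisms. It is bijective if $R$ is $\mathbb Z$-torsion-free or $n=1$.*

**Theorem C (geometric class field theory).** *Let $k$ be a perfect field and $F=k((t_1))\cdots((t_n))$. For every finite $k$-group scheme $G$ there is a natural isomorphism*
$$H^1_{\mathrm{fppf}}(F,G)\cong\operatorname{Ext}^1_k(\mathcal J,G),$$
*where extensions are taken in abelian fppf sheaves. In particular, $\operatorname{Gal}(F^{\rm ab}/F)$ is the Pontryagin dual of $\varinjlim_N\operatorname{Ext}^1_k(\mathcal J,\frac1N\mathbb Z/\mathbb Z)$.*

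For $n\ge2$ these formulations are forced. We show that $L^n\mathbb G_m$ itself is not reflexive, that unbounded homomorphisms exist in characteristic $p$, and that the map in Theorem C fails to be surjective over every imperfect field.

Our generators are modelled on Parshin's description of topological $K$-groups [Pa]. A decomposition indexed by rays also occurs in Davis's computation of the $K$-theory of Laurent polynomial rings [Da]. The tangent-space argument of [GO1] requires characteristic zero. We replace it by an argument with Steinberg relations that works over every ring (§3).

## 2. The groups $\mathcal K_q$

### Well-ordered sets

Order $\Gamma=\mathbb Z^n$ lexicographically, with the last coordinate dominant. Then $\mathcal L(A)$ is the ring of series $\sum a_mt^m$ with well-ordered support. For $T\subset\Gamma$,
$$-T\text{ is well-ordered}\iff T\cap S\text{ is finite for every well-ordered }S.\tag{1}$$
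The letter $l$ always denotes a primitive vector. Each nonzero $m\in\Gamma$ is uniquely $jl$ with $j\ge1$. For $S\subset\Gamma$, put $S_j=\{l: jl\in S\}$.

**Lemma 1.** *(a) A set $S$ of positive vectors is well-ordered if and only if every $S_j$ is.*

*(b) A set $S$ of negative vectors is well-ordered if and only if every $S_j$ is and almost all $S_j$ are empty.*

*Proof.* Along a strictly decreasing sequence of positive vectors, first the position and then the value of the last nonzero coordinate become constant. So the greatest common divisors of the coordinates are bounded.

In (a), a strictly decreasing sequence in $S$ therefore has an infinite subsequence in some $jS_j$. In (b), if $S$ is well-ordered, any infinite sequence of distinct elements has a strictly increasing subsequence. Applying the observation to its negative shows that only finitely many $S_j$ are nonempty. The other implications are clear. ∎

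### Facts about the symbol

We use three facts from [GO1, §4, Theorem 8.17, Proposition 8.22]. First,
$$U=\underline\Gamma\times U^0,\qquad U^0=\mathbb G_m\times V_+\times V_- .\tag{2}$$
Here $V_+$ consists of the $1+f$ with $f$ supported in positive degrees. The group $V_-$ consists of the $1+f$ with $f$ nilpotent and supported in negative degrees. Second, for $c\in A^*$,
$$\mathrm{CC}\{c,t^{m_1},\dots,t^{m_n}\}=c^{\det(m_1,\dots,m_n)}.\tag{3}$$
Third, over a $\mathbb Q$-algebra and for $f_0-1$ nilpotent,
$$\mathrm{CC}\{f_0,\dots,f_n\}=\exp\operatorname{res}(\log f_0\;d\log f_1\wedge\dots\wedge d\log f_n).\tag{4}$$

### Witt vectors

Put
$$\mathbb W(A)=1+zA[[z]],\quad \mathbb W^{>N}(A)=1+z^{N+1}A[[z]],\quad\widehat{\mathbb W}(A)=1+z\operatorname{Nil}(A)[z],$$
and $[a]=1-az$. Writing formally $y=\prod(1-\alpha_iz)$ identifies $\mathcal O(\mathbb W)$ with the ring $\Sigma$ of symmetric functions. Let $\mathsf m_\lambda$ be its monomial basis. For $x=1+\sum x_jz^j\in\mathbb W$ and $y\in\widehat{\mathbb W}$, set
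$$\langle x,y\rangle=\prod_i x(\alpha_i)=\sum_\lambda x_{\lambda_1}x_{\lambda_2}\cdots\,\mathsf m_\lambda(y).$$
This pairing makes $\mathbb W$ and $\widehat{\mathbb W}$ Cartier dual over every ring [Ca, CC]. We allow its arguments in either order. It satisfies $\langle x,[a]\rangle=x(a)$ and $\langle[a],y\rangle=y(a)$.

Let $\widehat{\mathbb W}_N$ be the annihilator of $\mathbb W^{>N}$. It is defined by $\mathsf m_\lambda=0$ for $\lambda_1>N$. It contains $[a]$ whenever $a^{N+1}=0$, so its own annihilator is $\mathbb W^{>N}$.

We have $\widehat{\mathbb W}_N=\bigcup_d\operatorname{Spec}\Sigma_{N,d}$, where $\Sigma_{N,d}$ is the quotient of $\Sigma$ by the span of the $\mathsf m_\lambda$ with $\lambda_1>N$ or $|\lambda|>d$. Comparing monomial bases gives, for every $R$,
$$R\otimes\Sigma_{N,d}=\Big(R[a_1,\dots,a_d]/(a_i^{N+1},\ \deg>d)\Big)^{\mathfrak S_d}.\tag{5}$$
Over the ring in parentheses, the universal point becomes $[a_1]\cdots[a_d]$.

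### Definition

Put $W_l=\mathbb W$ for $l>0$ and $W_l=\widehat{\mathbb W}$ for $l<0$. Substitution $x\mapsto x(t^l)$ maps $W_l$ to $U^0$. Put $\Lambda_l^j=\Lambda^j(\Gamma/\mathbb Zl)$, with $\Lambda^{-1}=0$. Define
$$\mathcal K_q=\underline{\Lambda^q\Gamma}\times(\mathbb G_m\otimes\Lambda^{q-1}\Gamma)\times\mathcal K_q^+\times\mathcal K_q^-,\tag{6}$$
where the last two factors are as follows.

- $\mathcal K_q^+$ consists of the families $(x_l)\in\prod_{l>0}\mathbb W\otimes\Lambda_l^{q-1}$ such that $\{l:x_l\notin\mathbb W^{>N}\otimes\Lambda_l^{q-1}\}$ is well-ordered for every $N$.
- $\mathcal K_q^-$ consists of the families with well-ordered support that lie in $\prod_{l<0}\widehat{\mathbb W}_N\otimes\Lambda_l^{q-1}$ for some $N$.

Let $E_q\subset\mathcal K_q$ be the subgroup where only finitely many $l$-components are nontrivial.

Choosing bases identifies $\mathcal K_q^\pm$ with a finite power of $\mathcal K_1^\pm$. By Lemma 1(a) and the definitions, we have filtered unions
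$$\mathcal K_1^+=\bigcup_S\ \prod_{m\in S}\mathbb A^1,\qquad \mathcal K_1^-=\bigcup_{S,N,(d_l)}\ \prod_{l\in S}\operatorname{Spec}\Sigma_{N,d_l}.\tag{7}$$
On the left, $S$ is a well-ordered set of positive vectors, and the coordinate $jl$ is the coefficient of $z^j$ in $x_l$. On the right, $S$ is a well-ordered set of negative primitive vectors. We call these affine schemes *charts*. Their rings are free over $\mathbb Z$, so $\mathcal K_q$ is ind-affine and ind-flat.

## 3. Steinberg symbols over an arbitrary ring

In this section $G$ is a separated group scheme over a ring $R$, written additively. For $g\in G(A)$, let $I(g)\subset A$ be the ideal defining the locus $g=0$. It commutes with base change.

**Lemma 2.**

*(a) If $A\to A'$ is injective, so is $G(A)\to G(A')$.*

*(b) A homomorphism $\mathbb G_m\to G$ that vanishes modulo a nilpotent ideal of $R$ is zero.*

*(c) A homomorphism $\chi\colon U^0\to G$ killing all $1-at^m$, with $a$ nilpotent and $m\in\Gamma$, is zero.*

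*(d) A homomorphism $\mathbb W^{>N}\to G$ killing all $1-az^j$, with $j>N$ and $a$ nilpotent, is zero. So is a homomorphism $\widehat{\mathbb W}_N\to G$ killing all $[a]$ with $a^{N+1}=0$. Hence a homomorphism on $\mathbb W$ or $\widehat{\mathbb W}$ is determined by its values on the $[a]$ with $a$ nilpotent.*

*(e) A homomorphism $\mathcal K_q\to G$ killing $E_q$ is zero.*

*Proof.* (a) This follows from the base change property of $I(g)$.

(b) We may assume that the ideal $J$ has square zero. Then $\ker(G(A)\to G(A/JA))=\operatorname{Hom}_R(\omega_G,JA)$, where $\omega_G$ is the conormal module of the origin. A Laurent polynomial satisfying $u(cc')=u(c)+u(c')$ is zero, which proves the claim.

(c) This is the homogeneity argument of [OZ, GO1]. By induction on the order of nilpotence, a Laurent polynomial congruent to $1$ modulo a nilpotent ideal is a finite product of the given elements. So $\chi$ kills all such Laurent polynomials.

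Let $f=1+\sum_{m\in S}a_mt^m$, with $S$ well-ordered and the $a_m$ variables. If $S$ is positive, each element of $I(\chi f)\subset R[a_m]$ vanishes whenever almost all variables are zero and the rest are nilpotent. Hence $I(\chi f)=0$. The same argument, expanding at $1$, applies to $\mathbb G_m$.

If $S$ is negative, let $C_N$ be $R[a_m]$ modulo the coefficients of $(f-1)^N$. This ring is graded and agrees with $R[a_m]$ in degrees below $N$. The same test shows that elements of $I_N=I(\chi f)\subset C_N$ have no terms of degree below $N$. But $I_N$ is the image of $I_{N'}$ for every $N'\ge N$. Thus $I_N=0$. Every point of $V_\pm$ is a specialization of one of the points just considered.

(d) The first claim is proved as for $V_+$. The second follows from (5) and (a).

(e) A function on a chart (7) involves only finitely many factors. So it is zero if it vanishes on all finite subproducts. ∎

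**Lemma 3.** *Let $\chi\colon M_2\to G$ be a homomorphism over $R$, and write $(f,g)=\chi\{f,g\}$. Over all $R$-algebras $A$ the following hold.*

*(a) $(x,-x)=0$. Hence $(x,y)=-(y,x)$ and $(x,x)=(x,-1)$.*

*(b) $(f,c)=0$ for $f\in U^0(A)$ and $c\in A^*$.*

*(c) $(x(t^l),t^l)=0$ for $x\in W_l(A)$.*

*(d) If $(f,t_i)=0$ identically in $f$ for $i=1,\dots,n$, then $\chi=0$.*

*Proof.* (a) Let $x_0$ be the $\mathbb G_m$-component of $x$. Over $A[c^{\pm1},(1-cx_0)^{-1}]$, both $y=cx$ and $1-y$ are units, by (2). The identity $-y=(1-y)/(1-y^{-1})$ gives $(y,-y)=0$. By Lemma 2(a) this already holds over $A[c^{\pm1}]$. Set $c=1$.

(b) For $f=1-at^m$ with $a$ nilpotent, apply Lemma 2(b) to $c\mapsto(f,c)$. Then fix $c$ and apply Lemma 2(c).

(c) We use a form of the Dennis–Stein symbol. When $1-x$, $1-y$ and $1-xy$ are units, put
$$\sigma(x,y)=(1-x,1-y)+(1-xy,1-x)-(1-xy,1-y).$$
Then $\sigma(y,x)=-\sigma(x,y)$. If $x$ is also a unit, expand the Steinberg relation for
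$$\frac{1-xy}{1-x}+\frac{-x(1-y)}{1-x}=1 .$$
Using $(1-x,\,-x/(1-x))=0$, we obtain
$$\sigma(x,y)=(1-xy,-x).\tag{8}$$
Put $u=t^l$. For a unit $x$, whenever the terms are defined, it follows that
$$\sigma(ux,y)-\sigma(x,uy)=(1-uxy,u).\tag{9}$$

Work over $B=R[\epsilon,\delta]/(\epsilon^N,\delta^N)$. Choose a monomial $s$ such that $s$ and $us$ have positive exponent. Take $y=\epsilon$ and $x=\delta+cs$, with $c$ a variable. All terms of (9) are defined over $B[c]$, and $x$ is a unit over $B[c^{\pm1}]$. By Lemma 2(a), equation (9) holds over $B[c]$. Setting $c=0$ gives
$$\sigma(\delta u,\epsilon)-\sigma(\delta,\epsilon u)=(1-\epsilon\delta u,u).$$

Next, $\sigma(c,\epsilon u)$ is defined over $B[c,(1-c)^{-1}]$. It vanishes after inverting $c$, by (8) and (b), so it vanishes. Setting $c=\delta$ gives $\sigma(\delta,\epsilon u)=0$. Exchanging $\epsilon$ and $\delta$ and using antisymmetry gives $\sigma(\delta u,\epsilon)=0$.

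Thus $(1-\epsilon\delta u,u)=0$. The map $R[a]/a^N\to B$ sending $a$ to $\epsilon\delta$ is injective. So $(1-au,u)=0$ for all nilpotent $a$, and Lemma 2(d) finishes the proof of (c).

(d) We prove by induction on $d$ that $(1+\epsilon f,g)=0$ over $A[\epsilon]/\epsilon^d$, for all $A$, $f\in\mathcal L(A)$ and $g\in U(A)$. The case $d=1$ is trivial. Assume the claim for $d$. Put $B=A[\epsilon]/\epsilon^{d+1}$ and
$$\psi(f,g)=(1+\epsilon f,g)\in G(B)\qquad\text{for } f=f(\epsilon)\in\mathcal L(B),\ g=g(\epsilon)\in U(B).$$

This element depends only on $f(0)$ and $g(0)$. Indeed, over $A[\epsilon,\delta]/(\epsilon^{d+1},\delta^{d+1})$, the element
$$(1+\epsilon f(\delta),g(\delta))-(1+\epsilon f(0),g(0))$$
vanishes modulo $\delta$, and modulo $\epsilon^d$ by induction. Its ideal therefore lies in $(\delta)\cap(\epsilon^d)=(\epsilon^d\delta)$. So it vanishes on setting $\delta=\epsilon$.

Let $x,y\in U(A)$ satisfy $x+y=1$, and let $h\in\mathcal L(A)$. Then $x(1+\epsilon hy)+y(1-\epsilon hx)=1$. The Steinberg relation and the preceding paragraph give
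$$\psi(hx,x)+\psi(hy,y)=0.\tag{10}$$
This is the relation satisfied by $f\,d\log g$, as in Bloch's description of the tangent space to $K_2$.

Call $g\in U(A)$ *null* if $\psi(f,g)=0$ for all $f$. Null elements form a group. It contains the monomials by hypothesis and $A^*$ by (b). If $g,g'$ are null and $g+g'$ is a unit, then (10) with $x=-g'/g$ shows that $g+g'$ is null. So for $m\ne0$ and $a$ nilpotent, $1-t^m$ is null, and hence so is
$$1-at^m=(1-t^m)+(1-a)t^m .$$

This holds for every $A$. By specialization, for fixed $f$ the homomorphism $g\mapsto(1+\epsilon f,g)$ on $B$-algebras kills the $t_i$ and all $1-at^m$ with $a$ nilpotent. It is zero by Lemma 2(c). This completes the induction.

Finally, for fixed $g$, the homomorphism $f\mapsto(f,g)$ kills all $1-at^m$ with $a$ nilpotent. It kills the $t_i$ by antisymmetry. So it is zero. ∎

An **elementary symbol** $\xi$ is one of the following expressions, with the indicated class $\bar\xi\in E_q$.

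| $\xi$ | $\bar\xi$ |
|---|---|
| $\{t_{i_1},\dots,t_{i_q}\}$, with $i_1<\dots<i_q$ | $e_{i_1}\wedge\dots\wedge e_{i_q}$ |
| $\{c,t^{m_2},\dots,t^{m_q}\}$, with $c\in\mathbb G_m$ | $c\otimes m_2\wedge\dots\wedge m_q$ |
| $\{x(t^l),t^{m_2},\dots,t^{m_q}\}$, with $x\in W_l$ | $x\otimes m_2\wedge\dots\wedge m_q$ in the $l$-th factor |

**Proposition 4.** *For each homomorphism $\chi\colon M_q\to G$ there is a unique homomorphism $\chi^\flat\colon E_q\to G$ with $\chi^\flat(\bar\xi)=\chi(\xi)$ for all elementary symbols. If $\chi^\flat=0$, then $\chi=0$.*

*Proof.* The case $q=0$ is trivial. Lemma 3 applies to any two adjacent entries, with the others fixed. So $\chi$ is antisymmetric. For $f\in U^0$, the expression $\chi\{f,t^{m_2},\dots,t^{m_q}\}$ is alternating in the $m_i$ by parts (a) and (b). For $f=x(t^l)$ it depends only on the $m_i$ modulo $l$, by part (c). This defines $\chi^\flat$.

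Suppose $\chi^\flat=0$. Then $f\mapsto\chi\{f,t_{i_2},\dots,t_{i_q}\}$ kills $U^0$ by Lemma 2(c). It also kills each $t_i$, since a repeated entry can be replaced by $-1$. So it is zero. Lemma 3(d) now lets us replace $t_{i_2},t_{i_3},\dots$ by arbitrary units, one position at a time. ∎

## 4. Proof of Theorem A

Assume now that $G$ is also locally of finite type, so that every $I(g)$ is finitely generated. Call a homomorphism $\phi\colon E_q\to G$, with $l$-components $\phi_l$, **continuous** if it satisfies two conditions.

- **(C+)** The set $\{-l: l>0,\ \phi_l\neq0\}$ is well-ordered, and for some $N$ all $\phi_l$ with $l>0$ kill $\mathbb W^{>N}\otimes\Lambda_l^{q-1}$.
- **(C−)** For every $N$, the set $\{-l: l<0,\ \phi_l\ne0\text{ on }\widehat{\mathbb W}_N\otimes\Lambda_l^{q-1}\}$ is well-ordered.

Let $\mathcal C_q(R,G)$ be the group of continuous homomorphisms over $R$. By (1), the sum $\sum_l\phi_l(x_l)$ is finite at every point of $\mathcal K_q$. So a continuous $\phi$ extends to a homomorphism on $\mathcal K_q$.

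**Lemma 5.** *For every $\chi\colon M_q\to G$, the homomorphism $\chi^\flat$ is continuous.*

*Proof.* The finitely many elements $e_{i_2}\wedge\dots\wedge e_{i_q}$ generate every $\Lambda_l^{q-1}$. Considering $f\mapsto\chi\{f,t_{i_2},\dots,t_{i_q}\}$, we reduce to $q=1$.

Let $T$ be the set of $m>0$ with $\chi(1-at^m)\ne0$ in $G(R[a])$. For a well-ordered set $S$ of positive vectors, take $f=1-\sum_{m\in S}a_mt^m$ over $R[a_m]$. The generators of $I(\chi f)$ involve finitely many variables and vanish at the origin. So they vanish on almost all coordinate axes, and $T\cap S$ is finite. By (1), $-T$ is well-ordered. Lemmas 1(b) and 2(d) now give (C+).

For (C−), let $S$ be a well-ordered set of negative primitive vectors. Apply the same argument to $1-\sum_{l\in S}a_lt^l$ over $R[a_l]/(\deg>N)$. For almost all $l\in S$ we get $\chi(1-at^l)=0$ over $R[a]/a^{N+1}$. Now use Lemma 2(d) and (1). ∎

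**Lemma 6.** *Let $q+r=n+1$. There is a pairing $\beta\colon E_q\times E_r\to\mathbb G_m$ with $\beta(\bar\xi,\bar\eta)=\mathrm{CC}(\xi\eta)$ for elementary symbols. Applied componentwise, it gives an isomorphism $\mathcal K_q(R)\cong\mathcal C_r(R,\mathbb G_m)$, natural in $R$.*

*Proof.* We claim that
$$\mathrm{CC}\{x(t^l),y(t^{l'}),t^{m_2},\dots,t^{m_n}\}=\begin{cases}\langle x,y\rangle^{\det(l,m_2,\dots,m_n)}&l'=-l,\\ 1&\text{otherwise.}\end{cases}\tag{11}$$
By Lemma 2(d) it suffices to take $x=[a]$ and $y=[b]$ over $\mathbb Z[a,b]/(a^N,b^N)$. This ring is torsion-free, so we may use (4). The logarithm of the left side is $\det(l',m_2,\dots,m_n)$ times the constant term of
$$\sum_{i,j\ge1}\frac{a^ib^j}{i}\,t^{il+jl'}.$$
This constant term is $-\log(1-ab)$ if $l'=-l$, and zero otherwise. This proves (11).

Next consider an elementary symbol of the third kind. It pairs trivially with those of the second kind, by Lemma 3(b). It pairs trivially with those of the first kind, by Proposition 4 and $\Lambda_l^n=0$.

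On the first two factors of (6), torus pairs trivially with torus. Lattice pairs with lattice by signs. Torus pairs with lattice by (3), through the perfect wedge pairings into $\Lambda^n\Gamma=\mathbb Z$. The pairing on these factors is therefore triangular with perfect diagonal blocks, hence perfect.

Finally, $\Lambda_l^{q-1}\times\Lambda_{-l}^{r-1}\to\Lambda_l^{n-1}\cong\mathbb Z$ is perfect because $l$ is primitive. So (11) identifies the $l$-th factor of $\mathcal K_q$ with the Cartier dual of the $(-l)$-th factor of $E_r$. The groups $\mathbb W^{>N}$ and $\widehat{\mathbb W}_N$ are each other's annihilators. Hence the conditions defining $\mathcal K_q^+$ and $\mathcal K_q^-$ become (C−) and (C+) respectively. ∎

*Proof of Theorem A.* For $q>n+1$ we have $E_q=0$, and Proposition 4 applies. Otherwise put $r=n+1-q$. Using Lemmas 5 and 6, define
$$\gamma_q(\xi)=\big(\eta\mapsto\mathrm{CC}(\xi\eta)\big)^\flat\in\mathcal C_r(A,\mathbb G_m)=\mathcal K_q(A)\qquad(\xi\in M_q(A)).$$
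Then $\gamma_q(\xi)=\bar\xi$ for elementary symbols. Consider the maps
$$\mathcal C_q(R,G)\xrightarrow{\text{extend}}\operatorname{Hom}_R(\mathcal K_q,G)\xrightarrow{\gamma_q^*}\operatorname{Hom}_R(M_q,G)\xrightarrow{\ \flat\ }\mathcal C_q(R,G).$$
The composite of the last two is restriction to $E_q$, which is injective by Lemma 2(e). The composite of all three is the identity. The last map is injective by Proposition 4. So all three maps are bijective, proving part 1.

Taking $G=\mathbb G_m$ in degree $r$ gives $\mathcal K_q\cong\mathcal K_r^\vee\cong M_r^\vee$. By construction, $\gamma_q(\xi)$ corresponds to $\eta\mapsto\mathrm{CC}(\xi\eta)$. This proves part 2, and also $\gamma_{n+1}=\mathrm{CC}$. ∎

For $q=n+1$ there are no $l$-components, so in that degree part 1 holds for every separated $G$.

## 5. Proof of Theorem B

Identify $\Lambda_l^{n-1}$ with $\mathbb Z$ by $\omega\mapsto\det(-l,\omega)$. The $l$-th factor of $\mathcal J$ is then $W_l$. By (11), a point of $\mathcal K_1$ with components $x_l$ gives the character $\phi$ of $\mathcal J$ with
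$$\phi_l[a]=x_{-l}(a).\tag{12}$$

**Proposition 7.** *Let $B$ be Noetherian. Then $\gamma_1\colon U(B)\to\mathcal K_1(B)$ is injective. Its image consists of the points whose negative components have bounded degree. It is bijective if $B$ is reduced, if $B$ is torsion-free, or if $n=1$.*

*Proof.* Let $\mathfrak n$ be the nilradical, with $\mathfrak n^\nu=0$. An element of $\widehat{\mathbb W}(B)$ of degree at most $d$ lies in $\widehat{\mathbb W}_{d\nu}(B)$, and its inverse has degree at most $d\nu$. So the points described form a subgroup $\mathcal K_1^b(B)$. This subgroup contains every negative family of bounded degree with well-ordered support. Define
$$\Pi\colon\mathcal K_1^b(B)\to U(B),\qquad (m,c,(x_l))\mapsto c\,t^m\prod_{l>0}x_l(t^l)\prod_{l<0}x_l(t^l).$$

Both products converge coefficientwise and have well-ordered support. For the first, use Neumann's lemma: a well-ordered set of positive elements generates a well-ordered semigroup, in which each element has finitely many representations. For the second, each nonzero term involves fewer than $\nu$ nonconstant factors. Thus $\Pi$ is a homomorphism.

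*The map $\Pi$ is surjective.* For $f\in V_+(B)$, let $S$ be the semigroup generated by the support of $f-1$. In a product with unknown coefficients $a_m$, $m\in S$, the coefficient of $t^m$ is $a_m$ plus a polynomial in earlier unknowns. Solve by transfinite recursion.

For $f=1+\sum a_mt^m\in V_-(B)$ with all $a_m\in\mathfrak n^i$, put $x_l=1+\sum_ja_{jl}z^j$. This family lies in $\mathcal K_1^b(B)$ by Lemma 1(b). Its product agrees with $f$ modulo $\mathfrak n^{2i}$. Finitely many such corrections give $f$.

*We have $\gamma_1\Pi=\mathrm{id}$.* This holds on $E_1$. It suffices to check it on families with variable coefficients, over $\mathbb Z[a_m]$ in the positive case and over $\mathbb Z[a_m]/(\deg\ge\nu)$ in the negative case. Each coordinate of the two sides agrees after killing the variables outside any finite set. Hence the coordinates agree.

This proves the first two assertions. Boundedness is automatic if $B$ is reduced or $n=1$. If $B$ is torsion-free and $y\in\widehat{\mathbb W}_N(B)$, then over $B\otimes\mathbb Q$
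$$y=\exp\Big(-\sum_{j\le N}\mathsf m_{(j)}(y)\,z^j/j\Big).$$
Since $\mathsf m_{(j)}(y)\in\mathfrak n$, the degree of $y$ is at most $N\nu$. ∎

**Corollary 8.** *Let $R$ be Noetherian and either reduced or torsion-free. Then $\operatorname{Hom}_R(M_n,\mathbb G_m)=\mathcal L(R)^*$. For $q+r=n+1$, every character of $M_r$ over $R$ is $\eta\mapsto\mathrm{CC}(\xi\eta)$ for some $\xi\in M_q(R)$.*

*Proof.* The first claim follows from Theorem A and Proposition 7. For the second, we must show that $\gamma_q$ is surjective on $R$-points. For $f\in U^0$, Lemma 2(c), applied to each component, gives
$$\gamma_q\{f,t_{i_2},\dots,t_{i_q}\}=\gamma_1(f)\otimes e_{i_2}\wedge\dots\wedge e_{i_q}.$$
The surjections $\Lambda^{q-1}\Gamma\to\Lambda_l^{q-1}$ split. So these elements generate the last three factors of (6). Symbols of monomials give the first factor. ∎

We now pass from $\mathbb G_m$ to an affine group $G=\operatorname{Spec}H$ over a Noetherian ring $R$. As in dimension one [CC, CH], the tool is Cartier duality. The form we use does not require flatness.

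The convolution algebra $D=\operatorname{Hom}_{R\text{-mod}}(H,R)$ is commutative. It acts on $H$ by $d\cdot h=(1\otimes d)\Delta h$. Each $Dh$ lies in a finite $R$-module and is therefore finite. So $H$ is the filtered union of its $D$-stable finite submodules $Q$.

For each such $Q$, the functionals vanishing on $Q$ form an ideal of $D$. The quotient $D_Q\subset\operatorname{Hom}_{R\text{-mod}}(Q,R)$ is a finite $R$-algebra, and $D=\varprojlim D_Q$. The pro-algebra $(D_Q)$ is covariant in $G$.

Let $\delta,i_1,i_2\colon G\to G\times G$ be the diagonal and the two inclusions. For a group functor $Y$, put
$$Y[G]=\{y\in\varprojlim_Q Y(D_Q):\ \delta_*y=i_{1*}y\cdot i_{2*}y\}.$$

**Lemma 9.** *We have $U[G]=G(\mathcal L(R))$. If a group ind-scheme $X$ is a filtered union of spectra of rings that are free over $\mathbb Z$, then $X^\vee[G]=\operatorname{Hom}_R(X,G)$.*

*Proof.* A linear map $f\colon H\to\mathcal L(R)$ is a family of coefficients $f_m\in D$ whose image in each $D_Q$ has well-ordered support. So the convolution algebra of such maps is $\varprojlim\mathcal L(D_Q)$.

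The equation $\delta_*f=i_{1*}f\cdot i_{2*}f$ says that $f(hh')=f(h)f(h')$. If $f$ is also invertible under convolution, then $f(1)$ is an idempotent unit, so $f(1)=1$. Conversely, algebra homomorphisms are invertible by the antipode. This proves the first claim.

For a ring $C$ that is free over $\mathbb Z$, the same argument describes $G(R\otimes C)$ inside $\varprojlim(D_Q\otimes C)^*$. Apply it to the given affine pieces of $X$ and $X\times X$. A morphism $X\to G$ is a homomorphism exactly when each resulting morphism $X_{D_Q}\to\mathbb G_m$ is. ∎

Apply the lemma to $\mathbb W$ and $\widehat{\mathbb W}$, and its proof to $R[a]$ and $R[[a]]$. We find that $\phi\mapsto\phi[a]$ gives isomorphisms
$$\begin{aligned}\operatorname{Hom}_R(\mathbb W,G)&\cong\ker\big(G(R[a])\to G(R)\big),\\ \operatorname{Hom}_R(\widehat{\mathbb W},G)&\cong\ker\big(G(R[[a]])\to G(R)\big).\end{aligned}\tag{13}$$
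We call elements of these kernels *curves*.

*Proof of Theorem B.* The homomorphism $\gamma_1\colon U\to\mathcal K_1=\mathcal J^\vee$ induces
$$G(\mathcal L(R))=U[G]\longrightarrow\mathcal J^\vee[G]=\operatorname{Hom}_R(\mathcal J,G).$$
This map is injective by Proposition 7 applied to the rings $D_Q$.

By (12), $\phi$ is bounded exactly when its image in every $\mathcal J^\vee(D_Q)$ comes from $U(D_Q)$. The preimages are unique, hence compatible. They satisfy the equation defining $U[G]$, by injectivity for the rings attached to $G\times G$. This identifies the image.

If $R$ is torsion-free, so is every $D_Q$. The last assertion of Proposition 7 finishes the proof. ∎

**Example 10.** Let $n\ge2$, let $k$ be a field of characteristic $p$, and let $b\in k^*$. Write $w_j=\mathsf m_{(j)}\colon\mathbb W\to\mathbb G_a$ for the $j$-th ghost component. The vectors $l_i=e_n-ie_1$ are positive, primitive and decreasing. So
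$$\phi(x)=\sum_{i\ge1}b\,w_1(x_{l_i})^{p^i}$$
satisfies (C+) and defines a homomorphism $\mathcal J\to\mathbb G_a$. It is unbounded, since $\phi_{l_i}[a]=ba^{p^i}$. Over $k[\epsilon]/\epsilon^2$, the character $1+\epsilon\phi$ is a point of $U^{\vee\vee}$ that does not come from $U$.

## 6. Proof of Theorem C

### Construction and injectivity

For now let $k$ be any field, $F=\mathcal L(k)$, and $G$ a finite $k$-group scheme. Choose an exact sequence
$$0\to G\to G_0\xrightarrow{\pi}G_1\to0$$
with $G_0$ smooth affine and $H^1(F,G_0)=0$. For example, following Bégueri [Be], take $G_0$ to be the Weil restriction of $\mathbb G_m$ from the finite scheme $G^\vee$. For $\phi\colon\mathcal J\to G_1$, let $\partial\phi$ be the pullback extension. Theorem B defines
$$\theta\colon H^1(F,G)=G_1(F)/\pi G_0(F)\longrightarrow\operatorname{Ext}^1_k(\mathcal J,G).$$
Its image consists of the $\partial\phi$ with $\phi$ bounded. Comparing two embeddings through their product shows that $\theta$ is independent of the choice and natural in $G$.

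Suppose that $\phi$ is bounded and $\partial\phi=0$. Then $\phi=\pi\psi$ for some $\psi\colon\mathcal J\to G_0$. Each $h\in\mathcal O(G_0)$ satisfies a monic equation over $\mathcal O(G_1)$. This equation bounds the degree of $h(\psi_l[a])$ independently of $l$. So $\psi$ is bounded, and Theorem B shows that $\theta$ is injective.

### A splitting criterion

Let $\mathcal E$ be an extension of $X=\mathcal K_n^\pm\cong\mathcal K_1^\pm$ by $G$. It is a $G$-torsor over $X$ with a marked point above the origin. Let $\tau_l$ be its pullback along the curve $[a]\in W_l$. This is a pointed torsor on $\mathbb A^1$ if $l>0$, and on $\operatorname{Spf}k[[a]]$ if $l<0$.

Since $G$-torsors are finitely presented, we have the following finiteness property.

**(F)** A pointed $G$-torsor on a product of pointed affine $k$-schemes is pulled back from a finite subproduct. In particular, it is trivial on almost all factors.

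**Lemma 11.** *If every $\tau_l$ is trivial, then $\mathcal E$ splits.*

*Proof.* By hypothesis, $[a]$ lifts to a curve $c(a)$ in $\mathcal E|_{W_l}$. We first split this extension.

If $l>0$, then $\mathcal E|_{W_l}$ is an affine group scheme. By (13), $c$ extends to a homomorphism from $\mathbb W$, which is a section by Lemma 2(d).

If $l<0$, use Cartier's construction. The symmetric points $\sum_{i\le d}c(a_i)$ descend, by (5), to sections over $\operatorname{Spec}(k\otimes\Sigma_{d,d})$, because $\mathcal E$ is affine over this scheme. The sections are compatible and additive, as one checks after the injective ring extensions in (5).

So $\mathcal E$ splits over every finite sum of the $W_l$. By (F), it has a pointed section over each chart (7).

We claim that every chart $Y$ lies in a chart $Y'$ such that all pointed maps $Y'\to G$ vanish on $Y$. Charts are connected, so we may replace $G$ by its identity component $G^0$. Positive charts are reduced, and $G^0=0$ in characteristic zero. In these cases take $Y'=Y$.

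In the remaining case, choose $s$ such that $h^{p^s}=0$ for all $h$ in the augmentation ideal of $G^0$. Obtain $Y'$ by replacing $(N,d_l)$ with $(p^sN,p^sd_l)$. In characteristic $p$ we have $\mathsf m_\lambda^{p^s}=\mathsf m_{p^s\lambda}$. So the basis elements that survive on $Y$ have linearly independent $p^s$-th powers on $Y'$, and the other basis elements have $p^s$-th power zero. A function on $Y'$ with zero $p^s$-th power therefore vanishes on $Y$. This proves the claim.

Consequently, pointed sections on sufficiently large charts all have the same restriction to $Y$. These restrictions glue to a section on $X$. Its failure to be additive is a pointed map $X\times X\to G$, which vanishes by the same argument. ∎

### Surjectivity

Now let $k$ be perfect. An affine commutative $k$-group is the product of a group of multiplicative type and a unipotent group. A finite unipotent group is trivial in characteristic zero. In characteristic $p$ it has a filtration whose quotients are $\alpha_p$ or étale groups killed by $p$ [DG, IV, §3].

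Each such quotient is the kernel of an isogeny
$$\wp\colon\mathbb G_a^s\to\mathbb G_a^s,\qquad\wp(v)=v^{(p)}-Cv,$$
for a matrix $C$ over $k$. In the étale case, this follows by twisting the Artin–Schreier sequence and using Hilbert 90.

If $G'\subset G$ is such a kernel, then $H^2(F,G')=0$, so $H^1(F,G)\to H^1(F,G/G')$ is surjective. By naturality, surjectivity of $\theta$ for $G'$ and $G/G'$ implies it for $G$. It therefore suffices to treat two cases.

- **(I)** $G$ is of multiplicative type, and $G_0$ is a product of tori $\operatorname{Res}_{k'/k}\mathbb G_m$.
- **(II)** $G_0=G_1=\mathbb G_a^s$ and $\pi=\wp$.

Given an extension $\mathcal E$ of $\mathcal J$ by $G$, we construct a bounded $\phi$ with $\mathcal E\cong\partial\phi$, separately on each factor of $\mathcal J$.

**The factor $\underline{\mathbb Z}\times\mathbb G_m^n$.** Its extensions by $G_0$ split. For $\underline{\mathbb Z}$, this holds because $H^1(k,G_0)=0$. For $\mathbb G_m^n$, it follows from $H^1(k',\mathbb Z)=0$ in case (I), and from the product decomposition above in case (II). So $\mathcal E\cong\partial\phi$ on this factor.

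**The factor $\mathcal K_n^-$.** Since $G_0$ is smooth, the $G_0$-torsor induced by $\tau_l$ has a pointed section. Hence $\tau_l$ is the pullback of $\pi$ along a curve $c_l\in G_1(k[[a]])$. If $\tau_l$ is trivial modulo $a^{N+1}$, we can extend that trivialization to such a section and so arrange $c_l\equiv0\pmod{a^{N+1}}$.

Enumerate the negative primitive vectors. For the $i$-th one, arrange this congruence for the largest $N\le i$ such that $\tau_l$ is trivial modulo $a^{N+1}$.

Fix $N$ and a well-ordered set $S$ of negative primitive vectors. Apply (F) to the pullback of $\mathcal E$ along
$$\prod_{l\in S}\operatorname{Spec}k[a_l]/a_l^{N+1}\longrightarrow\mathcal K_n^-,\qquad(a_l)\mapsto([a_l]).$$
It shows that $\tau_l$ is trivial modulo $a^{N+1}$ for almost all $l\in S$. Hence $c_l\equiv0\pmod{a^{N+1}}$ for almost all $l\in S$.

By (13), Lemma 2(d) and (1), the curves $c_l$ define a homomorphism $\phi$ satisfying (C−). Lemma 11, applied to $\mathcal E-\partial\phi$, gives $\mathcal E\cong\partial\phi$.

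**The factor $\mathcal K_n^+$.** In both cases $H^1(\mathbb A^1,G_0)=0$. So $\tau_l$ is the pullback of $\pi$ along a curve $c_l\in G_1(k[a])$. In case (I), $G_1$ is a torus, so $c_l=0$ and Lemma 11 applies.

In case (II), we may alter $c_l$ by $\wp$ of any curve. Since $k$ is perfect,
$$v\,a^{pj}\equiv C\,v^{(1/p)}a^j\pmod{\wp}.$$
So we may assume that $c_l=\sum_{p\nmid j}v_{l,j}a^j$. The corresponding homomorphism is $\phi_l=\sum v_{l,j}w_j$. By the first part of the proof of Lemma 11, $\mathcal E|_{W_l}\cong\partial\phi_l$.

Suppose $c_l\ne0$, and let $j=j(l)$ be its degree. Since $w_i$ kills $\mathbb W^{>i}$, we have $\phi_l(1-az^j)=jv_{l,j}a\neq0$. This linear polynomial is not in $\wp(k[a]^s)$, whose nonconstant elements have degree divisible by $p$. So $\mathcal E$ is a nontrivial torsor on the coordinate axis indexed by $j(l)l$.

By (F), the set $T=\{j(l)l: c_l\ne0\}$ meets every well-ordered set in a finite set. By (1) and Lemma 1(b), the degrees $j(l)$ are bounded and $\{-l:c_l\ne0\}$ is well-ordered. Thus the $\phi_l$ satisfy (C+) and define a bounded homomorphism $\phi$. Lemma 11 gives $\mathcal E\cong\partial\phi$. This proves Theorem C. ∎

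**Perfectness is necessary for $n\ge2$.** In Example 10, take $b\notin k^p$ and $G=\mathbb Z/p$. For every $u\in k[a]$, the polynomial $ba^{p^i}-u^p+u$ has degree at least $p^i$. So no bounded homomorphism defines the extension $\partial\phi$, and $\partial\phi$ is not in the image of $\theta$.

## References

[Be] L. Bégueri, *Dualité sur un corps local à corps résiduel algébriquement clos*, Mém. Soc. Math. France 4 (1980).

[BGW] O. Braunling, M. Groechenig, J. Wolfson, *A generalized Contou-Carrère symbol and its reciprocity laws in higher dimensions*, Trans. Amer. Math. Soc. Ser. B 8 (2021), 679–753.

[Ca] P. Cartier, *Groupes formels associés aux anneaux de Witt généralisés*, C. R. Acad. Sci. Paris 265 (1967), A49–A52.

[CC] C. Contou-Carrère, *Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole modéré*, C. R. Acad. Sci. Paris 318 (1994), 743–746; *Jacobienne locale d'une courbe formelle relative*, Rend. Semin. Mat. Univ. Padova 130 (2013).

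[CH] J. Campbell, A. Hayash, *Geometric class field theory and Cartier duality*, arXiv:1710.02892.

[Da] J. Davis, *Some remarks on Nil groups in algebraic K-theory*, arXiv:0803.1641.

[DG] M. Demazure, P. Gabriel, *Groupes algébriques I*, with an appendix by M. Hazewinkel, Masson, 1970.

[Fe] I. Fesenko, *Abelian local p-class field theory*, Math. Ann. 301 (1995).

[GO1] S. Gorchinskiy, D. Osipov, *A higher-dimensional Contou-Carrère symbol: local theory*, Sb. Math. 206 (2015); arXiv:1505.03829.

[GO2] S. Gorchinskiy, D. Osipov, *Iterated Laurent series over rings and the Contou-Carrère symbol*, Russian Math. Surveys 75 (2020).

[Ka] K. Kato, *A generalization of local class field theory by using K-groups I, II*, J. Fac. Sci. Univ. Tokyo 26 (1979), 27 (1980).

[Le] V. Levashev, *Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carrère symbol*, Mat. Sb. 217:4 (2026), 106–136; arXiv:2601.10335.

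[OZ] D. Osipov, X. Zhu, *The two-dimensional Contou-Carrère symbol and reciprocity laws*, J. Algebraic Geom. 25 (2016), 703–774.

[Pa] A. N. Parshin, *Local class field theory*, Trudy Mat. Inst. Steklov. 165 (1984), 143–170.

[Se] J.-P. Serre, *Sur les corps locaux à corps résiduel algébriquement clos*, Bull. Soc. Math. France 89 (1961).

[Su] T. Suzuki, *Some remarks on the local class field theory of Serre and Hazewinkel*, arXiv:0903.3099.
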